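\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\stCM}{\operatorname{\underline{\mathsf{CM}}}^{\ZZ}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\grmod}{\operatorname{mod}^{\ZZ}}
\newcommand{\Sing}{\operatorname{Sing}^{\ZZ}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\stHom}{\operatorname{\underline{Hom}}}
\newcommand{\RHom}{\operatorname{\mathbb{R}Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lotimes}{\otimes^{\mathbb{L}}}
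\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title[Existence of tilting objects for Iwanaga-Gorenstein algebras]
{Existence and non-existence of tilting objects for finite dimensional
Iwanaga-Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite dimensional non-negatively graded Iwanaga-Gorenstein algebra
such that $A_0$ has finite global dimension. Kimura, Minamoto and Yamaura gave
sufficient conditions for the stable category $\stCM A$ of graded Cohen-Macaulay
modules to have a tilting object. We give necessary and sufficient ones.

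First we determine the categories $\stCM A$: they are exactly the admissible
subcategories of the derived categories of algebras of finite global dimension.
In particular $\stCM A$ can be a phantom, and then it has no silting object. In
self-injective dimension one, we characterize when the standard silting object
is tilting.

For truncated preprojective algebras, we prove that $\stCM\Pi(Q)_w$ has a tilting
object for every $w$ if and only if, on each cycle of the underlying graph of $Q$,
the numbers of clockwise and anticlockwise arrows differ by at most one. For an
arbitrary acyclic quiver, we decide the existence of a tilting object whenever a
reduced word of $w$ is a proper power.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=\bigoplus_{i=0}^{\ell}A_i$ be a finite dimensional non-negatively graded
algebra. It is \emph{$d$-Iwanaga-Gorenstein} ($d$-IG) if its self-injective
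dimension is at most $d$ on both sides, and \emph{IG} if this holds for some $d$.
The graded modules $X$ with $\Ext_A^{>0}(X,A)=0$ are then called
\emph{Cohen-Macaulay} (CM), and their stable category $\stCM A$ is triangulated.
A tilting object identifies $\stCM A$ with the derived category of a finite
dimensional algebra \cite[Theorem 1.2]{KMY}. Such an object can exist only if
$\gldim A_0<\infty$ \cite{LZ}. This leads to the following form of
\cite[Problem 1.1(1)]{KMY}.

\begin{problem}\label{problem}
Let $A$ be a graded $d$-IG-algebra with $\gldim A_0<\infty$. When does $\stCM A$
have a tilting object?
\end{problem}

For $d=0$ the answer is ``always'', by a theorem of Yamaura \cite{Ya}. For $d=1$,
Lu-Zhu \cite{LZ} and Kimura-Minamoto-Yamaura \cite{KMY} proved that
\[
V:=\bigoplus_{i=1}^{\ell}A(i)_{\geq0}
\]
is a silting object, and found examples in which it is not tilting. The latter
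authors introduced the number
\[
g(A):=\sup\{i\in\ZZ\mid \Ext^n_A(A/J_A,A)_{-i}\neq0\text{ for some }n=0,1\},
\]
where $J_A$ is the radical, and proved that $V$ is tilting if $g(A)\leq0$
\cite[Theorem 1.6]{KMY}. They deduced that the truncated preprojective algebras
of trees always admit tilting objects \cite[Theorem 1.7]{KMY}. For Gorenstein
algebras of Krull dimension one, necessary and sufficient conditions are known
\cite{BIY,IKU}. We look for such conditions in the finite dimensional case.

\subsection{Main results}

\subsubsection{The categories which occur}
Minamoto and Yamaura \cite{MY} showed that the category in Problem \ref{problem}
is an admissible subcategory of the derived category of an algebra of finite
global dimension. We prove that there is no other restriction.

\begin{theorem}\label{thm-real}
The following are equivalent for a triangulated category $\sfT$.
\begin{enumerate}[\rm(a)]
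\item $\sfT\cong\stCM A$ for some graded IG-algebra $A$ with $\gldim A_0<\infty$.
\item $\sfT$ is equivalent to an admissible subcategory of
$\Db(\operatorname{mod}\Lambda)$ for some algebra $\Lambda$ of finite global
dimension.
\end{enumerate}
\end{theorem}

So, when $d$ is not restricted, Problem \ref{problem} is the same as the existence
problem for tilting objects in arbitrary admissible subcategories. Combining this
with Krah's phantom \cite{Kr,Ka}, we find that even the existence of a silting
object does not extend from $d=1$ to all $d$.

\begin{corollary}\label{cor-phantom}
There is a graded IG-algebra $A$ over $\mathbb C$ with $\gldim A_0<\infty$ such
that $\stCM A\neq0$ and $K_0(\stCM A)=0$. This category has no silting object.
\end{corollary}

\subsubsection{When $V$ is a tilting object}
For $d=1$, the inequality $g(A)\leq0$ is the trivial case of an exact criterion.
We write $V^*=\Hom_A(V,A)$, a graded left $A$-module, and
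$V^*_{\leq0}=V^*/V^*_{>0}$.

\begin{theorem}\label{thm-V}
Let $A$ be a graded $1$-IG-algebra with $\gldim A_0<\infty$ and $A\neq A_0$.
\begin{enumerate}[\rm(1)]
\item We have $g(A)\leq0$ if and only if $V^*_{\leq0}=0$.
\item $V$ is a tilting object if and only if $\Tor^A_i(V,V^*_{\leq0})_0=0$ for all
$i>0$ and the canonical map $(V\otimes_AV^*_{\leq0})_0\to\End_A(V)_0$ is injective.
\item Assume that $(-1)[m]$ is a Serre functor of $\stCM A$ for some $m\geq1$.
Then $V$ is a tilting object if and only if the right $A_0$-module $A_{>0}$ has
projective dimension at most $m-1$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are elementary, and they contain \cite[Theorem 1.6]{KMY}.
Part (3) applies with $m=2$ to all truncated preprojective algebras.

\subsection{Application to truncated preprojective algebras}
Let $Q$ be a finite connected acyclic quiver. To an element $w$ of its Coxeter
group $W_Q$, Buan-Iyama-Reiten-Scott \cite{BIRS} attached a $1$-IG-algebra
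$\Pi(Q)_w$, which is graded by the orientation of $Q$. Kimura \cite{Ki} proved
that $\stCM\Pi(Q)_w$ always has a silting object, and that it has a tilting object
for certain $w$. By \cite{KMY}, it has a tilting object for all $w$ when the
underlying graph $|Q|$ is a tree. We determine all the quivers with this property.

We call $Q$ \emph{balanced} if, on every cycle of $|Q|$, the numbers of arrows
pointing in the two directions differ by at most one. A \emph{Coxeter element}
is a product of all the simple reflections, each taken once, in any order.

\begin{theorem}\label{thm-bal}
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\stCM\Pi(Q)_w$ has a tilting object for every $w\in W_Q$.
\item $\stCM\Pi(Q)_{c^2}$ has a tilting object for every Coxeter element $c$.
\item $Q$ is balanced.
\end{enumerate}
\end{theorem}

Besides trees, the balanced quivers include every quiver whose vertices are all
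sinks or sources. The implication (a)$\Rightarrow$(c) gives graded $1$-IG-algebras
with $\gldim A_0<\infty$ for which there is no tilting object at all; see
Example \ref{ex-square}.

Our last result concerns a single element $w$. An \emph{admissible sequence} of a
quiver is a listing of its vertices in which the source of each arrow precedes
its target. The implication (b)$\Rightarrow$(a) below holds for all $w$ by
\cite[Proposition 4.4 and Theorem 4.6]{KMY}. We prove the converse for powers.

\begin{theorem}\label{thm-pow}
Assume that $w$ has a reduced word $\bw=\bu^N$, where $N\geq2$ and the word $\bu$
contains every vertex of $Q$. Then the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\stCM\Pi(Q)_w$ has a tilting object.
\item Iterated sink reflections transform $Q$ into a quiver which has an admissible
sequence that is a subsequence of $\bw$.
\end{enumerate}
If $\bu$ contains each vertex exactly once, they are also equivalent to:
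\begin{enumerate}[\rm(a)]\setcounter{enumi}{2}
\item $\des\gamma\leq N\deg\gamma$ for every cycle $\gamma$ of $|Q|$, traversed in
either direction. Here $\deg\gamma$ counts the steps against an arrow of $Q$, and
$\des\gamma$ counts the steps $i\to j$ for which $j$ precedes $i$ in $\bu$.
\end{enumerate}
\end{theorem}

Two questions are not settled here. We do not classify all individual pairs
$(Q,w)$ with $Q$ unbalanced. We also do not determine the categories which occur
in Theorem \ref{thm-real} for a fixed $d\geq1$. In particular we do not know the
least $d$ for which silting objects can fail to exist.

Section 2 contains the general tools. Theorems \ref{thm-real} and \ref{thm-V} are
proved in Section 3, and Theorems \ref{thm-bal} and \ref{thm-pow} in Section 4.

\subsection{Conventions}
Algebras, modules and bimodules are finite dimensional over a field $K$. For the
results on preprojective algebras $K$ is algebraically closed, as in \cite{Ki}.
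Modules are right modules unless stated otherwise, and paths are composed from
left to right. Graded algebras are non-negatively graded, and $X(n)_i=X_{i+n}$.
We put $D=\Hom_K(-,K)$ and $\Db(\Lambda)=\Db(\operatorname{mod}\Lambda)$.
A full triangulated subcategory $\sfT$ is \emph{admissible} if its inclusion has
both adjoints, and $\sfT^\perp=\{Y\mid\Hom(\sfT,Y)=0\}$.

An object $T$ is \emph{pretilting} if $\Hom(T,T[n])=0$ for $n\neq0$, and
\emph{tilting} if in addition $\thick T$ is the whole category. It is
\emph{silting} if it generates in this sense and $\Hom(T,T[n])=0$ for $n>0$.

\section{Preliminaries}

\subsection{Singularity categories and trivial extensions}
For a graded $d$-IG-algebra $A$, we identify $\stCM A$ with
$\Sing A=\Db(\grmod A)/\mathsf K^{\mathrm b}(\operatorname{proj}^{\ZZ}A)$ and write
$\stHom(-,-)$ for its morphism spaces \cite{Bu}. We have
$\stHom(X,Y[n])=\Ext^n_A(X,Y)_0$ for $n>d$, and for all $n>0$ if $X$ is CM.

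\begin{theorem}[{\cite[Theorems 1.2--1.5]{MY}}]\label{thm-MY}
\leavevmode
\begin{enumerate}[\rm(1)]
\item If $A$ is a graded IG-algebra with $\gldim A_0<\infty$, then $\stCM A$ is
equivalent to an admissible subcategory of $\Db(\nabla A)$. Here the Beilinson
algebra $\nabla A$ is a triangular matrix algebra with diagonal entries $A_0$, so
it has finite global dimension.
\item Let $\gldim\Lambda<\infty$, let $C$ be a $\Lambda$-bimodule, and let
$\sfT\subset\Db(\Lambda)$ be admissible. Assume that $-\lotimes_\Lambda C$
restricts to an autoequivalence of $\sfT$ and to a nilpotent endofunctor of
$\sfT^\perp$. Then the trivial extension $A=\Lambda\oplus C$ with $\deg C=1$ is IG,
and the composite $\sfT\subset\Db(\Lambda)\to\Db(\grmod A)\to\Sing A$ is an
equivalence.
\end{enumerate}
\end{theorem}

\subsection{Two lemmas on tilting objects}
The first lemma is the method of universal extensions, which Hille and Perling
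\cite{HP} used to construct tilting bundles.

\begin{lemma}\label{lem-glue}
Let $X$ and $Y$ be pretilting objects which together generate a Hom-finite
triangulated category. Assume that $\Hom(Y,X[n])=0$ for all $n$ and that
$\Hom(X,Y[n])=0$ for $n\neq0,1$. Then the category has a tilting object.
\end{lemma}

\begin{proof}
Take a triangle $Y\to Z\to X'\to Y[1]$ whose last map is a right
$\add X$-approximation. Then $X\oplus Z$ is a generator. It has no negative
self-extensions, since $X\oplus Y$ has none. Let $n>0$. We have $\Hom(X,Z[n])=0$,
where for $n=1$ we use the approximation property. The groups $\Hom(Y,Z[n])$ and
$\Hom(Z,X[n])$ vanish by assumption. Hence $\Hom(Z,Z[n])=0$ as well.
\end{proof}

The second lemma is a form of the fact that an algebra has non-negative lower
Serre dimension; compare \cite[Remark 5.10]{EL}.

\begin{lemma}\label{lem-serre}
Assume that $\stCM A$ has a Serre functor $\mathbb S$ and a tilting object $T$.
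For any objects $X,Y$ there is an integer $b$ such that
$\stHom(X,\mathbb S^eY[n])=0$ for all $e\geq0$ and $n>b$.
\end{lemma}

\begin{proof}
By \cite{Ke}, we may identify the category with
$\mathsf K^{\mathrm b}(\operatorname{proj}\End T)$. Let $\mathcal U$ consist of the
objects $Z$ with $\stHom(T,Z[n])=0$ for $n>0$. Up to isomorphism these are the
complexes concentrated in degrees $\leq0$. For $Z\in\mathcal U$ and $n>0$ we
therefore get $\stHom(T,\mathbb SZ[n])\cong D\stHom(Z[n],T)=0$. Thus
$\mathbb S\mathcal U\subset\mathcal U$. Some shift of $Y$ lies in $\mathcal U$, and
$\stHom(X,\mathcal U[n])=0$ for $n\gg0$. The claim follows.
\end{proof}

\subsection{Complexes as modules}\label{sec-complex}
Let $\gldim\Lambda<\infty$ and $m\geq0$. Let $R$ be the path algebra of
$0\to1\to\dots\to m$ modulo the paths of length two, and put
$\Lambda\langle m\rangle=\Lambda\otimes_KR$. This algebra has finite global
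dimension, and its modules are the complexes $X^0\to\dots\to X^m$ of
$\Lambda$-modules. The vertices $0$ and $m$ give surjections
$\pi_0,\pi_m\colon\Lambda\langle m\rangle\to\Lambda$. Consider
\[
\iota\colon\Db(\Lambda)\to\Db(\Lambda\langle m\rangle),\qquad
\Tot\colon\Db(\Lambda\langle m\rangle)\to\Db(\Lambda),
\]
the restriction along $\pi_0$ and the total complex functor. Let $S_0$ be the
simple right $R$-module at $0$. The minimal projective resolutions of $S_0$ and of
the simple left $R$-module at $m$ give
\begin{equation}\label{eq-tot}
\Tot\cong\RHom_R(S_0,-),\qquad
\Tot[m]\cong-\lotimes_{\Lambda\langle m\rangle}{}_{\pi_m}\Lambda .
\end{equation}
Hence $\iota=-\otimes_KS_0$ is left adjoint to $\Tot$, and the unit
$\mathrm{id}\to\Tot\circ\,\iota$ is invertible. So $\iota$ is fully faithful. It
also has the left adjoint $-\lotimes_{\Lambda\langle m\rangle}{}_{\pi_0}\Lambda$.
Consequently, if $\sfT\subset\Db(\Lambda)$ is admissible, then so is $\iota\sfT$,
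and
\begin{equation}\label{eq-perp}
(\iota\sfT)^\perp=\{Y\mid\Tot Y\in\sfT^\perp\}.
\end{equation}

\section{Proofs of Theorems \ref{thm-real} and \ref{thm-V}}

\subsection{Proof of Theorem \ref{thm-real}}
We would like to apply Theorem \ref{thm-MY}(2) to the projection onto $\sfT$. But
the projection is given by a complex of bimodules, and we need a bimodule. We will
replace it by a composite of two functors, each given by a bimodule. The following
lemma allows this.

\begin{lemma}\label{lem-two}
For $i=1,2$, let $\gldim\Lambda_i<\infty$ and let $\sfT_i\subset\Db(\Lambda_i)$ be
admissible. Let $C_1$ be a $\Lambda_1$-$\Lambda_2$-bimodule and $C_2$ a
$\Lambda_2$-$\Lambda_1$-bimodule. Assume that $\Phi=-\lotimes_{\Lambda_1}C_1$ and
$\Psi=-\lotimes_{\Lambda_2}C_2$ satisfy the following conditions.
\begin{enumerate}[\rm(i)]
\item They restrict to equivalences $\sfT_1\to\sfT_2$ and $\sfT_2\to\sfT_1$.
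\item $\Phi(\sfT_1^\perp)\subset\sfT_2^\perp$ and
$\Psi(\sfT_2^\perp)\subset\sfT_1^\perp$.
\item $\Psi\Phi\Psi(\sfT_2^\perp)=0$.
\end{enumerate}
Let $A$ be the trivial extension of $\Lambda_1\times\Lambda_2$ by $C_1\oplus C_2$,
graded by $\deg C_1=0$ and $\deg C_2=1$. Then $A$ is IG, $\gldim A_0<\infty$, and
$\stCM A\cong\sfT_1$.
\end{lemma}

\begin{proof}
The algebra $A_0$ is triangular with diagonal entries $\Lambda_1$ and $\Lambda_2$,
so $\gldim A_0<\infty$. Let $A'$ be the algebra $A$ with the grading
$\deg C_1=\deg C_2=1$. By Theorem \ref{thm-MY}(2), $A'$ is IG and
$\sfT_1\times\sfT_2\to\Sing A'$ is an equivalence. In particular $A$ is IG.

Let $e_i$ be the unit of $\Lambda_i$. Let $\mathcal A\subset\grmod A'$ consist of the
modules $X$ for which $Xe_1$ lives in even degrees and $Xe_2$ in odd degrees. Then
$\grmod A'=\mathcal A\times\mathcal A(1)$, and $\Sing A'$ decomposes accordingly.
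The above equivalence sends $\sfT_1$ into the first factor and $\sfT_2$ into the
second. So $\sfT_1$ is equivalent to the first factor. Finally, placing
$X_{2i}\oplus X_{2i+1}$ in degree $i$ identifies $\mathcal A$ with $\grmod A$.
\end{proof}

Let $\Lambda$ and $\Lambda'$ have finite global dimension, and let $E',E$ be bounded
complexes of $\Lambda$-$\Lambda'$-bimodules. Every $Z\in\Db(\Lambda')$ is perfect, so
there is a natural isomorphism
\begin{equation}\label{eq-bidual}
Z\lotimes_{\Lambda'}\RHom_{\Lambda^{\op}}(E',E)\cong
\RHom_{\Lambda^{\op}}(\RHom_{\Lambda'}(Z,E'),E).
\end{equation}
When $E'=E$, the right multiplication $\Lambda'\to\RHom_{\Lambda^{\op}}(E,E)$ induces
the biduality morphism
\[
\beta^E_Z\colon Z\to\RHom_{\Lambda^{\op}}(\RHom_{\Lambda'}(Z,E),E).
\]

\begin{lemma}\label{lem-E}
Let $\gldim\Lambda<\infty$ and let $\sfT\subset\Db(\Lambda)$ be admissible. There is a
complex $E=(E^0\to\dots\to E^m)$ of $\Lambda$-bimodules such that
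$E_\Lambda\in\sfT^\perp$ and $\beta^E_X$ is invertible for all $X\in\sfT^\perp$.
\end{lemma}

\begin{proof}
The projection of $\Lambda$ to $\sfT$ generates $\sfT$. Represent it by a bounded
complex $G$ of projective modules, and let $\Gamma$ be its dg endomorphism algebra.
Put $G^\vee=\Hom_\Lambda(G,\Lambda)$ and $P=G^\vee\lotimes_\Gamma G$. Complete the
evaluation morphism to a triangle of complexes of bimodules
\[
P\longrightarrow\Lambda\xrightarrow{\ \eta\ }E\longrightarrow P[1].
\]
We have $X\lotimes_\Lambda P\cong\RHom_\Lambda(G,X)\lotimes_\Gamma G$. This object is
zero for $X\in\sfT^\perp$, and maps isomorphically to $X$ for $X\in\sfT$. Hence,
for every $X\in\Db(\Lambda)$, the triangle
$X\lotimes_\Lambda P\to X\to X\lotimes_\Lambda E$ has its first term in $\sfT$ and
its last term in $\sfT^\perp$. In particular $E_\Lambda\in\sfT^\perp$ has finite
dimensional total cohomology. So $E$ is represented by a bounded complex of finite
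dimensional bimodules.

As a complex of left modules, $P$ belongs to the localizing subcategory generated by
$G^\vee$. Since $\RHom_{\Lambda^{\op}}(G^\vee,E)\cong G\lotimes_\Lambda E=0$, we get
$\RHom_{\Lambda^{\op}}(P,E)=0$. Thus $\eta$ induces an isomorphism
$\RHom_{\Lambda^{\op}}(E,E)\cong E$ in the derived category of bimodules. It
identifies the right multiplication $\Lambda\to\RHom_{\Lambda^{\op}}(E,E)$ with
$\eta$. By \eqref{eq-bidual}, $\beta^E_X$ is identified with $X\lotimes_\Lambda\eta$,
which is invertible for $X\in\sfT^\perp$. Both required properties survive a shift of
$E$, so we may place $E$ in degrees $0,\dots,m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-real}]
The implication (a)$\Rightarrow$(b) is Theorem \ref{thm-MY}(1). For the converse, let
$\sfT\subset\Db(\Lambda)$ be admissible and take $E$ as in Lemma \ref{lem-E}. We
construct the data of Lemma \ref{lem-two}.

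\smallskip\noindent(Step 1)
Put $\Lambda_1=\Lambda\langle m\rangle$. Write $\iota_1$ and $\Tot_1$ for the functors
of \S\ref{sec-complex}, and put $\sfT_1=\iota_1\sfT\cong\sfT$. The complex $E$ is the
same thing as a $\Lambda$-$\Lambda_1$-bimodule $\widetilde E$, and
$\Tot_1\widetilde E=E$. By \eqref{eq-perp}, $\widetilde E\in\sfT_1^\perp$.

Choose $p\geq\max\{1,\gldim\Lambda\}$. Truncate the bar resolution of the left
$\Lambda$-module $\widetilde E$ to an exact sequence of
$\Lambda$-$\Lambda_1$-bimodules
\[
0\to B_p\to\dots\to B_0\to\widetilde E\to0,\qquad
B_j=\Lambda^{\otimes(j+1)}\otimes_K\widetilde E\quad(j<p).
\]
All the $B_j$ are projective left $\Lambda$-modules. The sequence splits as a sequence
of right $\Lambda_1$-modules, so all the $B_j$ belong to
$\add\widetilde E_{\Lambda_1}$. The $\Lambda_1$-bimodules
$H^j=\Hom_{\Lambda^{\op}}(B_j,\widetilde E)$ form a complex which represents
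$\RHom_{\Lambda^{\op}}(\widetilde E,\widetilde E)$. By \eqref{eq-bidual},
\begin{equation}\label{eq-H}
\begin{aligned}
&Z\lotimes_{\Lambda_1}H^j=0&&\text{for }Z\in\sfT_1,\\
&Z\lotimes_{\Lambda_1}H^j\in\thick\widetilde E\subset\sfT_1^\perp
&&\text{for }Z\in\Db(\Lambda_1).
\end{aligned}
\end{equation}
The first line holds because $\RHom_{\Lambda_1}(Z,B_j)=0$. The second holds because
$\RHom_{\Lambda_1}(Z,B_j)$ is a perfect complex of left $\Lambda$-modules.

\smallskip\noindent(Step 2)
Put $\Lambda_2=\Lambda_1\langle p+1\rangle$, with functors $\iota_2$ and $\Tot_2$, and
put $\sfT_2=\iota_2\sfT_1$. Let $C_1$ be the $\Lambda_1$-$\Lambda_2$-bimodule given by
the complex
\[
\Lambda_1\to H^0\to\dots\to H^p,
\]
whose first map is induced by the right multiplication on $\widetilde E$. Let
$C_2=\Lambda$. On it, $\Lambda_2$ acts from the left through
$\pi_m\pi_{p+1}\colon\Lambda_2\to\Lambda_1\to\Lambda$, and $\Lambda_1$ acts from the
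right through $\pi_0$. By \eqref{eq-tot},
\[
\Psi\cong\iota_1\Tot_1\Tot_2[m+p+1].
\]
Therefore $\Psi$ restricts to an equivalence $\sfT_2\to\sfT_1$. By \eqref{eq-perp}, it
satisfies $\Psi(\sfT_2^\perp)\subset\iota_1(\sfT^\perp)\subset\sfT_1^\perp$.

There is a surjection of bimodules $C_1\to\iota_2\Lambda_1$. Its kernel is filtered by
the $H^j$, with $H^j$ placed at the vertex $j+1$. By \eqref{eq-H}, the induced
morphism $\Phi(Z)\to\iota_2Z$ is invertible for $Z\in\sfT_1$. Also by \eqref{eq-H},
$\Tot_2\Phi(Z)\in\sfT_1^\perp$ for $Z\in\sfT_1^\perp$, which means that
$\Phi(Z)\in\sfT_2^\perp$. This proves conditions (i) and (ii).

\smallskip\noindent(Step 3)
For (iii), it suffices to show that $\Tot_1\Tot_2\Phi(\iota_1X)=0$ for
$X\in\sfT^\perp$. By the definition of $C_1$ and \eqref{eq-bidual},
$\Tot_2\Phi(\iota_1X)$ is the cocone of
\[
\beta^{\widetilde E}_{\iota_1X}\colon\iota_1X\to
\RHom_{\Lambda^{\op}}(L,\widetilde E),\qquad
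L=\RHom_{\Lambda_1}(\iota_1X,\widetilde E)\cong\RHom_\Lambda(X,E).
\]
The functor $\Tot_1$ sends the target to $\RHom_{\Lambda^{\op}}(L,E)$. Under the
adjunction between $\iota_1$ and $\Tot_1$, the morphism
$\beta^{\widetilde E}_{\iota_1X}$ corresponds to $\beta^E_X$, because both correspond
to $\mathrm{id}_L$ under the tensor-Hom adjunction. As the unit is invertible,
$\Tot_1\beta^{\widetilde E}_{\iota_1X}$ is identified with $\beta^E_X$. This is
invertible by Lemma \ref{lem-E}, and (iii) follows.

Now Lemma \ref{lem-two} gives an algebra $A$ with $\stCM A\cong\sfT_1\cong\sfT$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-phantom}]
Krah \cite{Kr} found a non-zero admissible subcategory with zero Grothendieck group
on the blow-up of $\mathbb P^2_{\mathbb C}$ in ten general points. As Kalck \cite{Ka}
observed, tilting transfers it to the derived category of an algebra of finite global
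dimension. Apply Theorem \ref{thm-real} to it. The indecomposable summands of a basic
silting object would form a basis of $K_0$ \cite[Theorem 2.27]{AI}, so there is no
silting object.
\end{proof}

\subsection{Proof of Theorem \ref{thm-V}}
Put $P=\bigoplus_{i=1}^\ell A(i)$ and $U=P/V$. Then $V$ is CM and lives in degrees
$\geq0$, while $U$ lives in degrees $<0$. As $V$ is silting \cite[Theorem 1.4]{KMY},
it is tilting exactly when $\stHom(V,V[-n])=0$ for all $n\geq1$.

\begin{proof}[Proof of Theorem \ref{thm-V}]
(1) Let $j\geq0$. Since $\Hom_A(P,A(-j))_0=0$, we have
$V^*_{-j}\cong\Ext^1_A(U,A(-j))_0$. On modules living in negative degrees, the functor
$\Hom_A(-,A(-j))_0$ vanishes. Also $\Ext^2_A(-,A)=0$. So $\Ext^1_A(-,A(-j))_0$ is exact
on such modules. All composition factors of $U$ lie in negative degrees, and every
simple module of degree $-1$ occurs among them. Hence $V^*_{\leq0}=0$ if and only if
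$\Ext^1_A(A/J_A,A)_{-i}=0$ for all $i\geq1$. Since $\Hom_A(A/J_A,A)$ lives in degrees
$\geq0$, this is equivalent to $g(A)\leq0$.

(2) A complete resolution of $V$ is obtained by splicing a projective resolution of
$V$ with the $A$-dual of a projective resolution of $V^*$. Applying
$\Hom_A(-,V)_0$ to it gives the usual description of Tate cohomology \cite{Bu}:
\begin{align*}
\stHom(V,V[-1])&\cong\ker\big((V\otimes_AV^*)_0\to\End_A(V)_0\big),\\
\stHom(V,V[-n])&\cong\Tor^A_{n-1}(V,V^*)_0\qquad(n\geq2).
\end{align*}
The minimal projective resolution of $V$ lives in degrees $\geq0$. Therefore
$\Tor^A_i(V,V^*_{>0})_0=0$ for all $i\geq0$, and we may replace $V^*$ by $V^*_{\leq0}$.

(3) Let $n\geq1$. Serre duality and the vanishing of $\Ext_A^{>0}(V,P)$ give
\[
D\stHom(V,V[-n])\cong\Ext_A^{m+n}(V,V(-1))_0\cong\Ext_A^{m+n-1}(V,U(-1))_0 .
\]
The module $U(-1)$ lives in degrees $\leq0$, and its degree zero part is $A_{<\ell}$.
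The degree zero part of the minimal projective resolution of $V$ is a projective
resolution of the $A_0$-module $V_0=A_{>0}$. So the last group is
$\Ext_{A_0}^{m+n-1}(A_{>0},A_{<\ell})$. Now $A_0$ is a summand of $A_{<\ell}$ and
$\pd_{A_0}A_{>0}<\infty$. Hence these groups vanish for all $n\geq1$ exactly when
$\pd_{A_0}A_{>0}\leq m-1$.
\end{proof}

\begin{example}
Part (3) separates the two truncated preprojective algebras with $g(A)=1$ in
\cite[Example 3.3]{KMY}. For the first one $A_0$ is hereditary, so $V$ is tilting.
For the second one $A_{>0}$ has a simple summand of projective dimension two, so $V$
is not tilting.
\end{example}

\section{Application to truncated preprojective algebras}

Let $\overline Q$ be the double of $Q$, with $\deg\alpha=0$ and $\deg\alpha^*=1$ for
$\alpha\in Q_1$. Put
\[
\Pi=\Pi(Q)=K\overline Q\Big/\Big\langle\sum_{\alpha\in Q_1}
(\alpha\alpha^*-\alpha^*\alpha)\Big\rangle,\qquad I_i=\Pi(1-e_i)\Pi .
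\]
For a word $\bw=(i_1,\dots,i_r)$ in the vertices, put $I_\bw=I_{i_1}\cdots I_{i_r}$.
If $w=s_{i_1}\cdots s_{i_r}$ is reduced, then $A=\Pi(Q)_w=\Pi/I_\bw$ depends only on
$w$ and is a finite dimensional $1$-IG-algebra \cite{BIRS}. We use two results of
Kimura. They are stated in \cite{Ki} for left modules, with prefixes in place of
suffixes.

\begin{theorem}[{\cite[\S2.4 and Theorem 1.1]{Ki}}]\label{thm-Ki}
Let $\bw$ be a reduced word of $w$, and let $\bw_{\geq t}=(i_t,\dots,i_r)$.
\begin{enumerate}[\rm(1)]
\item The functor $(-1)[2]$ is a Serre functor of $\stCM A$.
\item The modules $M_t=e_{i_t}(\Pi/I_{\bw_{\geq t}})$, generated in degree $0$, are CM,
and $\bigoplus_{t=1}^rM_t$ is a silting object of $\stCM A$.
\end{enumerate}
\end{theorem}

\subsection{Paths and changes of grading}
We say that a path of $\overline Q$ \emph{fits} a word if its sequence of vertices is a
subsequence of the word.

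\begin{lemma}\label{lem-fit}
The ideal $I_\bw$ is spanned by the images of the paths which do not fit $\bw$. In
particular, the paths of $Q$ which fit $\bw$ form a basis of $(\Pi/I_\bw)_0$.
\end{lemma}

\begin{proof}
The product ideal is spanned by the paths with vertices $v_0,\dots,v_k$ for which
there are indices $0\leq x_1\leq\dots\leq x_r\leq k$ with $v_{x_t}\neq i_t$. Start from
$x_0=0$ and choose each $x_t$ as small as possible. Consecutive vertices are distinct,
so $x_t=x_{t-1}+1$ if $v_{x_{t-1}}=i_t$, and $x_t=x_{t-1}$ otherwise. This process runs
past $k$ exactly when the path fits $\bw$. The second assertion follows from
$\Pi_0=KQ$.
\end{proof}

For a function $h\colon Q_0\to\ZZ$ and an arrow $a\colon i\to j$ of $\overline Q$, put
\[
\deg^ha=\deg a+h(j)-h(i).
\]
Suppose that $\deg^h\geq0$ on all arrows. Then the arrows with $\deg^h=0$ form an
orientation $Q^h$ of $|Q|$. It is acyclic, because closed paths keep their degrees.
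After changing the signs of some arrows, $\Pi(Q)_w$ with the grading $\deg^h$ becomes
$\Pi(Q^h)_w$. Shifting the degrees of $Xe_i$ by $h(i)$ identifies the two categories
of graded modules. Hence
\begin{equation}\label{eq-regrade}
\stCM\Pi(Q)_w\cong\stCM\Pi(Q^h)_w .
\end{equation}

This is a reformulation of \cite[Proposition 4.4]{KMY}, since the quivers $Q^h$ are
exactly the iterated sink reflections of $Q$. Indeed, the reflection at a sink $j$
corresponds to the characteristic function $\delta_j$. Conversely, $h$ is weakly
increasing along the arrows of $Q$, so it attains its maximum at a sink $j$. If $h$ is
not constant, reflect at $j$, replace $h$ by $h-\delta_j$, and use induction on
$\sum_i(h(i)-\min h)$.

A \emph{cycle} is a closed path of $\overline Q$ of length $n\geq3$ with $n$ distinct
vertices. Reversing a cycle $\gamma$ changes its degree to $n-\deg\gamma$. Thus
\begin{equation}\label{eq-bal}
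Q\text{ is balanced}\iff 2\deg\gamma\geq n-1\text{ for all cycles $\gamma$ of all
lengths $n$.}
\end{equation}
Given a total order $\prec$ on $Q_0$, an arrow $i\to j$ of $\overline Q$ is a
\emph{descent} if $j\prec i$. We write $\des p$ for the number of descents in a
path $p$.

\begin{lemma}\label{lem-pot}
Let $N\geq1$. We have $\des\gamma\leq N\deg\gamma$ for all cycles $\gamma$ if and only
if there is a function $k\colon Q_0\to\ZZ$ such that
\[
N\deg a+k(j)-k(i)\geq\des a\qquad\text{for all arrows $a\colon i\to j$ of }\overline Q .
\]
\end{lemma}

\begin{proof}
For the ``if'' part, sum the inequalities along $\gamma$. For the converse, note that
a closed path of length two has $\des=\deg=1$, since $Q$ is acyclic. So deleting
cycles and closed paths of length two from a path $p$ does not decrease
$\des p-N\deg p$. This number is therefore bounded above. Let $k(j)$ be its maximum
over the paths ending at $j$.
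\end{proof}

\subsection{A construction of tilting objects}
The next criterion does not ask for an admissible sequence in $\bw$. Its tilting
object is obtained from the silting object of Theorem \ref{thm-Ki} rather than
from $V$.

\begin{proposition}\label{prop-exist}
Let $\bw$ be a reduced word of $w$. Order the vertices by their last occurrences in
$\bw$, after placing first those which do not occur. If $\des\gamma\leq2\deg\gamma$
for all cycles $\gamma$, then $\stCM\Pi(Q)_w$ has a tilting object.
\end{proposition}

\begin{proof}
Take $k$ as in Lemma \ref{lem-pot} with $N=2$, and write $k=2h+\epsilon$ with
$\epsilon(i)\in\{0,1\}$. For each arrow $a\colon i\to j$ we have
\[
2\deg^ha+\epsilon(j)-\epsilon(i)\geq\des a .
\]
Hence $\deg^ha\geq0$, and by \eqref{eq-regrade} we may replace $Q$ by $Q^h$. Put
$F=\epsilon^{-1}(0)$ and $L=\epsilon^{-1}(1)$. The same inequality now says that $Q$
has no arrow from $L$ to $F$, and that every descent in $Q$ goes from $F$ to $L$.
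We will use the following observation.
\begin{itemize}
\item[$(*)$] If a path $p$ fits a suffix of $\bw$, and $q$ is a path without descents
starting at the end of $p$, then $pq$ fits the same suffix.
\end{itemize}
To see this, match every vertex of $q$, including the first, with its last occurrence
in $\bw$.

Put $B=A_0$. The degree zero part of the minimal graded projective resolution of
$M_t$ is the minimal projective resolution of $(M_t)_0$ over $B$. By Lemma
\ref{lem-fit}, $(\Omega M_t)_0$ has a basis consisting of the paths of $Q$ from $i_t$
which fit $\bw$ but not $\bw_{\geq t}$. So $(\Omega M_t)_0=\bigoplus_ppB$, where $p$
runs over those basis paths which have no proper initial segment in the basis.

The trivial path at $i_t$ fits $\bw_{\geq t}$. By $(*)$, each such $p$ therefore
contains a descent. Thus $i_t\in F$, and $p$ ends at a vertex $j\in L$. Paths of $Q$
starting at $j$ stay in $L$ and have no descents. So $(*)$ gives $pB\cong e_jB$. We
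have shown:
\begin{itemize}
\item $(\Omega M_t)_0$ is supported on $L$, and is zero if $i_t\in L$;
\item $(\Omega^nM_t)_0=0$ for $n\geq2$.
\end{itemize}
In addition, $(M_t)_0$ is supported on $L$ if $i_t\in L$.

As $M_s$ is a quotient of $e_{i_s}A$, the group $\stHom(M_s,M_t[-n])$ is a subquotient
of $(\Omega^nM_t)_0e_{i_s}$ for $n\geq0$. For $n<0$ it vanishes by Theorem
\ref{thm-Ki}. Put $M_F=\bigoplus_{i_t\in F}M_t$ and $M_L=\bigoplus_{i_t\in L}M_t$. It
follows that $M_F$ and $M_L$ are pretilting, and that
\[
\stHom(M_F,M_L[n])=0\ \text{ for all }n,\qquad
\stHom(M_L,M_F[n])=0\ \text{ for }n\neq0,-1 .
\]
These two objects generate $\stCM A$ by Theorem \ref{thm-Ki}. Apply Lemma
\ref{lem-glue} to $X=M_L$ and $Y=M_F[-1]$.
\end{proof}

\subsection{An obstruction to tilting objects}
In this subsection every vertex occurs in the reduced word $\bw$. Let $\gamma$ be a
closed path of $\overline Q$ of length $n>0$. Repeating it gives an infinite path
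\[
v_0\xrightarrow{a_0}v_1\xrightarrow{a_1}v_2\xrightarrow{a_2}\cdots .
\]
We call $\gamma$ \emph{reduced} if $v_{x+2}\neq v_x$ for all $x$. Let $f(x)=f_\bw(x)$
be the least $z>x$ such that $(v_x,\dots,v_z)$ is not a subsequence of $\bw$. The
function $f$ is weakly increasing. Embed $(v_0,v_1,\dots)$ in $\bw\bw\bw\cdots$
greedily, that is, always using the earliest possible position. If the copies of $\bw$
are numbered from $0$, then copy $m$ receives the $v_x$ with
$f^m(0)\leq x<f^{m+1}(0)$.

\begin{proposition}\label{prop-obs}
Let $\gamma$ be reduced of degree $d$. Assume the following conditions.
\begin{enumerate}[\rm(i)]
\item For some $y$, the sequence given by $x_{2m}=f^m(0)$ and $x_{2m+1}=f^m(y)$ for
$m\geq0$ is strictly increasing.
\item $f^{k(d+1)-1}(0)\leq kn$ for all $k\geq1$.
\end{enumerate}
Then $\stCM\Pi(Q)_w$ has no tilting object.
\end{proposition}

\begin{proof}
Put $p_x=a_0\cdots a_{x-1}$ and $X=e_{v_0}A/p_yA$. We claim that the $m$-th term of the
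minimal projective resolution of $X$ has a generator of degree $\deg p_{x_m}$.

Let $\mathbb F$ be the free group on $Q_1$. Give $\alpha$ the \emph{weight} $(\alpha,1)$
and $\alpha^*$ the weight $(\alpha^{-1},1)$ in $\mathbb F\times\ZZ$. This defines a
grading of $A$ which refines $\deg$. Take the minimal projective resolution of $X$
with respect to weights. By induction, each indecomposable summand of each term is
generated, at some vertex $j$, in the weight of a path from $v_0$ to $j$.

Let $\omega_x$ be the weight of $p_x$. Since $\gamma$ is reduced, $a_z\cdots a_{x-1}$ is
a reduced word in $\mathbb F$. Hence, for $z<x$, it is the only path of its weight. It
has no subpath $\alpha\alpha^*$ or $\alpha^*\alpha$, so the ideal of preprojective
relations is zero in this weight. By Lemma \ref{lem-fit}, this path is non-zero in $A$
if and only if $x<f(z)$.

Consider the quiver $0\to1\to2\to\cdots$ with the paths from $z$ to $f(z)$ as
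relations. Let $[z,x)$ denote its uniserial representation supported on
$z,\dots,x-1$. Its indecomposable projectives are the $[z,f(z))$. The exact functor
$Z\mapsto(Z_{\omega_x})_{x\geq0}$, with the arrow $x\to x+1$ acting by $a_x$, takes
weight-graded $A$-modules to representations of this bound quiver. By the previous
paragraph, it sends a summand of our resolution generated in weight $\omega_z$ to
$[z,f(z))$, and it sends all other summands to zero. It also takes their radicals to
radicals. Therefore it sends the resolution of $X$ to the minimal projective
resolution of $[0,y)=[x_0,x_1)$. By (i), the syzygy of $[x_m,x_{m+1})$ is the non-zero
representation $[x_{m+1},x_{m+2})$. This proves the claim.

Put $m=2k(d+1)-2$ and $e=\deg p_{x_m}$, where $k\geq1$. By (ii) we have $e\leq kd$, so
$m-2e\geq2k-2$. Also $m\geq2$, since $d\geq1$. For $Y=A/J_A$, the claim and Theorem
\ref{thm-Ki}(1) give
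\[
0\neq\Ext^m_A(X,Y(-e))_0\cong\stHom(X,\mathbb S^eY[m-2e]).
\]
As $k$ is arbitrary, Lemma \ref{lem-serre} shows that there is no tilting object.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-pow} and \ref{thm-bal}}

\begin{proof}[Proof of Theorem \ref{thm-pow}]
Let $r$ be the length of $\bw$. Extend $\bw$ periodically to a word indexed by $\ZZ$,
and let $O_i\subset\ZZ$ be the set of positions of the vertex $i$.

\smallskip\noindent(Step 1)
We show that (b) is equivalent to the existence of elements $\tau(i)\in O_i$ with
\begin{equation}\label{eq-tau}
\tau(j)>\tau(i)-r\deg a\qquad\text{for all arrows $a\colon i\to j$ of }\overline Q .
\end{equation}
Write $\tau(i)=t(i)+rh(i)$ with $1\leq t(i)\leq r$. Then \eqref{eq-tau} reads
$r\deg^ha>t(i)-t(j)$. This says that $\deg^h\geq0$ and that $t$ increases along the
arrows of $Q^h$. Equivalently, the positions $t(i)$ form an admissible sequence of
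$Q^h$ inside $\bw$.

If (b) holds, then $(\Pi(Q^h)_w)_0=KQ^h$ is hereditary by Lemma \ref{lem-fit}. So (a)
follows from \eqref{eq-regrade} together with \cite[Theorem 4.6]{KMY}, or with
Theorem \ref{thm-V}(3).

\smallskip\noindent(Step 2)
Assume that \eqref{eq-tau} has no solution. We construct a reduced closed path. For an
arrow $a\colon i\to j$, define $\varphi_a\colon O_i\to O_j$ by
\[
\varphi_a(x)=\min\{z\in O_j\mid z>x-r\deg a\}.
\]
For a path $p$, let $\varphi_p$ be the composite of these maps along $p$. All the
$\varphi_p$ are weakly increasing and commute with $x\mapsto x+r$.

Fix a vertex and one of its positions $x$, and let $p$ run over the paths starting at
this vertex. The numbers $\varphi_p(x)$ are not bounded above. Otherwise, taking for
$\tau(j)$ their maximum over the paths ending at $j$ would solve \eqref{eq-tau}. Each
arrow increases a position by at most $r$. So along a suitable path the position
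reaches a new maximum more than $r$ times, and two of these maxima are congruent modulo
$r$. Congruent positions belong to the same vertex. Thus there is a closed path
$\gamma$ such that
\begin{equation}\label{eq-drift}
\varphi_\gamma(x)\geq x+r\qquad\text{for some }x .
\end{equation}
Choose such a $\gamma$ of minimal length $n$, and put $d=\deg\gamma$.

By monotonicity, \eqref{eq-drift} also holds for every rotation of $\gamma$. For arrows
$a\colon i\to j$ and $b\colon j\to i$ we have $\varphi_{ab}(x)\leq x$, because
$\deg ab=1$ and $j$ occurs between $x$ and $x+r$. If a rotation of $\gamma$ began with
such a pair, deleting the pair would preserve \eqref{eq-drift}. By minimality,
$\gamma$ is reduced.

\smallskip\noindent(Step 3)
We check the conditions of Proposition \ref{prop-obs} for $\gamma$. We may assume
$1\leq x\leq r$ in \eqref{eq-drift}. Place $v_0$ at $x$, and each following vertex at its
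next occurrence. Then $v_{kn}$ is placed at
\[
\varphi_\gamma^k(x)+kdr\geq x+k(d+1)r .
\]
The greedy embedding starts at a position larger than $x-r$. By monotonicity, it places
$v_{kn}$ after position $(k(d+1)-1)r$. This is condition (ii).

Since $\bw=\bu^N$, we have $f_\bw=f_\bu^N$. Moreover $f_\bu(z)>z$ for all $z$. With
$y=f_\bu(0)$ we get $x_{2m}=f_\bu^{mN}(0)$ and $x_{2m+1}=f_\bu^{mN+1}(0)$. As $N\geq2$,
condition (i) holds. Hence there is no tilting object, which proves
(a)$\Rightarrow$(b).

\smallskip\noindent(Step 4)
Suppose that each vertex $i$ occurs exactly once in $\bu$, at position $u(i)$. Put
$q=|Q_0|$, so that $r=Nq$. The elements of $O_i$ have the form $u(i)+qk(i)$. In these
terms \eqref{eq-tau} becomes $N\deg a+k(j)-k(i)\geq\des a$. By Lemma \ref{lem-pot}, it
has a solution if and only if (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bal}]
(c)$\Rightarrow$(a): For any total order, a cycle of length $n$ has at most $n-1$
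descents. By \eqref{eq-bal}, Proposition \ref{prop-exist} applies to every $w$.

(a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c): Suppose that $Q$ is not balanced. By \eqref{eq-bal}, there is a
cycle $\gamma$ with vertices $v_0,\dots,v_{n-1}$ such that $2\deg\gamma<n-1$. Let $\bu$
be a listing of $Q_0$ which begins with $v_{n-1},\dots,v_0$, and let $c$ be the
corresponding Coxeter element. Then $\des\gamma=n-1>2\deg\gamma$. Since $|Q|$ is
connected and contains a cycle, $W_Q$ is an infinite irreducible Coxeter group. In such
a group all powers of a Coxeter word are reduced \cite{Sp}. By Theorem \ref{thm-pow},
$\stCM\Pi(Q)_{c^2}$ has no tilting object.
\end{proof}

\begin{example}\label{ex-square}
Let $Q$ have the arrows $1\to2\to3\to4$ and $1\to4$, and let $c=s_4s_3s_2s_1$. The cycle
$1\to2\to3\to4\to1$ has degree $1$ and three descents. The reverse cycle has degree $3$
and one descent. By Theorem \ref{thm-pow}, for $N\geq2$ the category
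$\stCM\Pi(Q)_{c^N}$ has a tilting object if and only if $N\geq3$.

In particular, let $A=\Pi(Q)_{c^2}$. By Lemma \ref{lem-fit}, $A_0$ is $KQ$ modulo the two
paths of length two, so $\gldim A_0<\infty$. The algebra $A$ is $1$-IG, and $\stCM A$
has silting objects but no tilting object.
\end{example}

\end{document}
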